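\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=3.25cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PEqn}{\mathrm{PEqn}}
\newcommand{\SysPol}{\mathrm{SysPol}}
\newcommand{\Sys}{\mathrm{Sys}}
\newcommand{\Cg}{\mathrm{Cg}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbf{P}}
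\newcommand{\NP}{\mathbf{NP}}

\title[Promise Systems of Equations over Infinite Algebras]{Promise Systems of Equations over Finitely Generated Monoids and over Infinite Algebras in Congruence Modular Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{68Q17, 68Q25, 20F10, 08B10}
\keywords{promise constraint satisfaction, equations, Diophantine problem, monoid, congruence modular variety, intermediate complexity}

\begin{document}

\begin{abstract}
A homomorphism of algebras $\A\to\B$ defines the following problem.
\begin{align*}
&\PEqn(\A,\B)\colon\\
&\textsc{input: }\text{A finite system of equations with coefficients in }\A.\\
&\textsc{problem: }\text{Accept if it is solvable in }\A\text{, and reject if it is unsolvable in }\B.
\end{align*}
The known dichotomies for this problem assume that $\B$ is finite. We remove this assumption. We prove a $\PP$ versus $\NP$-hard dichotomy for every finitely generated monoid or ring $\A$ and every quotient $\B$ of $\A$. In particular, solving systems of equations over a finitely generated group is in $\PP$ if the group is abelian and is $\NP$-hard otherwise.

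We then let $\A$ be finite and in a congruence modular variety, and let $\B$ be an arbitrary extension of $\A$ in the variety generated by $\A$. If $\A$ is not nilpotent, the problem is always $\NP$-hard. If $\A$ is supernilpotent but not abelian, the dichotomy is false unless $\PP=\NP$. For groups, it is false even with $\A$ finite and $\B$ finitely presented.
\end{abstract}

\maketitle

\section{Introduction}

Solving systems of equations over a fixed algebra is a basic example of a constraint satisfaction problem (CSP). Goldmann and Russell \cite{GR} proved that, over a finite group, the problem is in $\PP$ if the group is abelian and is $\NP$-complete otherwise. Similar dichotomies hold for finite monoids \cite{KTT} and for finite algebras in congruence modular varieties \cite{LaZa,Mayr}.

In the promise version of the problem, a solution is guaranteed in an algebra $\A$ and is sought in a second algebra $\B$. Larrauri and \v{Z}ivn\'y \cite{LZ} classified this problem for finite monoids. Larrauri, Mottet, and \v{Z}ivn\'y \cite{LMZ} allowed $\A$ to be a finitely generated monoid. Jamesson \cite{Jam} obtained dichotomies for finite magmas with identity and for finite algebras in congruence modular varieties.

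In all of these results $\B$ is finite, and the hardness proofs for the promise problem depend on this. They select a few coordinates of each homomorphism $\A^n\to\B$, and the size of $\B$ bounds the number selected. For infinite groups, $\NP$-hardness has been proved one class at a time, as for hyperbolic groups in \cite{KMTV}, or is inherited from a finite quotient.

In this paper we ask what remains of the dichotomy when $\B$ is infinite. We first fix the problem. All signatures are finite, $[n]$ is the set $\{1,\dots,n\}$, and $\V(\A)$ is the variety generated by $\A$. Our reference for universal algebra is \cite{BS}.

\begin{definition}
Let $\A$ be an algebra generated by $g_1,\dots,g_m$ and let $\psi\colon\A\to\B$ be a homomorphism. A \emph{system over $\A$} is a finite set of equations $s=t$, where $s$ and $t$ are terms in variables and in the symbols $g_1,\dots,g_m$. In $\B$ the symbol $g_j$ is read as $\psi(g_j)$. The problem $\PEqn(\A,\B)$ is the following.

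\textsc{input:} A system over $\A$.

\textsc{output:} \textsc{yes} if it has a solution in $\A$, and \textsc{no} if it has no solution in $\B$.

\noindent We write $\Sys_\A(\B)$ for the problem of deciding whether a system over $\A$ has a solution in $\B$, and we put $\SysPol(\A)=\Sys_\A(\A)$.
\end{definition}

This is the problem of \cite{Jam} for algebras in which the generators of $\A$ are named by constants. Its complexity does not depend on the generating set. If $\A$ is a subalgebra of $\B$, then $\psi$ is the inclusion and we call $\B$ an \emph{extension} of $\A$. Hardness always refers to polynomial time many-one reductions.

Our first result is that the dichotomy holds, with no other finiteness assumption, whenever the coefficients generate $\B$. Rings may be associative or Lie and need not have an identity.

\begin{theorem}\label{MainMonoid}
Let $\A$ be a finitely generated monoid or ring and let $\psi\colon\A\to\B$ be surjective. If $\B$ is a commutative regular monoid or a ring with zero multiplication, then $\PEqn(\A,\B)$ is in $\PP$. Otherwise $\PEqn(\A,\B)$ is $\NP$-hard.
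\end{theorem}

A finitely generated group is finitely generated as a monoid, and inverses of variables can be replaced by new variables. So the theorem of Goldmann and Russell extends as follows.

\begin{corollary}\label{GroupCor}
Let $\G$ be a finitely generated group. Then $\SysPol(\G)$ is in $\PP$ if $\G$ is abelian and is $\NP$-hard otherwise.
\end{corollary}

For commutative monoids, Theorem \ref{MainMonoid} follows from \cite{LMZ}. That paper also gives hardness when $\B$ has a noncommutative finite quotient, but it says nothing about, for instance, infinite simple groups. Our reduction starts from graph coloring and is the same for all noncommutative monoids on $m$ generators. It uses neither finite quotients nor the PCP theorem. It builds a coloring by successively refining decompositions of $\B$ into commuting factors, in the spirit of the refinement theorems for direct products in \cite{CJT}.

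We next drop the assumption that the coefficients generate $\B$. Let $\A$ be finite and in a congruence modular variety. For finite extensions $\B$, the problem is in $\PP$ if $\A$ is abelian and is $\NP$-hard otherwise \cite{Jam}. For infinite extensions the answer depends on nilpotence.

\begin{theorem}\label{MainCM}
Let $\A$ be a finite algebra in a congruence modular variety.
\begin{enumerate}
\item If $\A$ is not nilpotent, then $\PEqn(\A,\B)$ is $\NP$-hard for every extension $\B$ of $\A$ that lies in a congruence modular variety generated by a finite algebra.
\item If $\A$ is supernilpotent, then $\A$ has a countable extension $\B\in\V(\A)$ such that $\PEqn(\A,\B)$ is in $\PP$.
\item If $\A$ is supernilpotent and not abelian, and $\PP\neq\NP$, then $\A$ has a countable extension $\B\in\V(\A)$ such that $\PEqn(\A,\B)$ and $\Sys_\A(\B)$ are neither in $\PP$ nor $\NP$-hard.
\end{enumerate}
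\end{theorem}

Finite nilpotent groups and rings are supernilpotent, so for groups and rings the classification is complete.

\begin{corollary}
Assume $\PP\neq\NP$ and let $\A$ be a finite group or ring. As $\B$ ranges over the extensions of $\A$ in $\V(\A)$, the problem $\PEqn(\A,\B)$ is always in $\PP$ if $\A$ is abelian, and is always $\NP$-hard if $\A$ is not nilpotent. In all other cases it is in $\PP$ for some $\B$, is $\NP$-hard for some $\B$, and is neither for some $\B$.
\end{corollary}

Part (3) also shows that finite generation cannot be dropped from Corollary \ref{GroupCor}. Taking $\A$ to be the quaternion group gives a group of class $2$ and exponent $4$ over which solving equations with coefficients in $\A$ has intermediate complexity. Our last result gives a counterexample with a finite description. It shows that surjectivity is needed in Theorem \ref{MainMonoid}, and that the dichotomy of \cite{LMZ} for finitely generated $\A$ and finite $\B$ fails if these two hypotheses are exchanged.

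\begin{theorem}\label{MainFP}
Assume $\PP\neq\NP$. Every finite nonabelian nilpotent group $\A$ is a subgroup of a finitely presented group $\HH$ such that $\PEqn(\A,\HH)$ is neither in $\PP$ nor $\NP$-hard.
\end{theorem}

CSPs over arbitrary infinite structures are known to have no dichotomy \cite{BG}, and equations together with inequations are undecidable over some $\omega$-categorical groups \cite{BQG}. In Theorem \ref{MainCM}(3), by contrast, $\A$ is finite, $\B$ satisfies every identity of $\A$, and the input consists of equations only. The proof combines diagonalization in the style of Ladner \cite{Ladner} with a lemma that solves one system in an extension while keeping finitely many others unsolvable.

We leave two questions open. Theorem \ref{MainCM} does not cover algebras that are nilpotent but not supernilpotent, the same class that is left open for circuit satisfiability in \cite{IK}. Also, our counterexamples need $\B$ to be infinite. They do not decide whether there is a dichotomy for all pairs of finite algebras, which is equivalent to a dichotomy for all finite promise CSPs \cite{LZ}.

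\section{Label cover and hardness from selections}

This section recalls the standard reduction from \cite{BBKO}, in a form that does not require $\B$ to be finite. It is used only in Section \ref{SecCM}.

\begin{definition}
A \emph{label cover instance} $\Lambda$ with $m$ labels is a finite bipartite graph with a map $\pi_{uv}\colon[m]\to[m]$ for each edge from a left vertex $u$ to a right vertex $v$. It is \emph{satisfiable} if there is a labeling $\ell$ with $\pi_{uv}(\ell(u))=\ell(v)$ for every edge. A \emph{$K$-selection} assigns to each vertex $u$ a set $I(u)\subseteq[m]$ of size at most $K$ so that $\pi_{uv}(I(u))\cap I(v)\neq\emptyset$ for every edge.
\end{definition}

\begin{proposition}\label{LabelCover}
For every $K$ there is an $m$ such that it is $\NP$-hard to distinguish satisfiable instances with $m$ labels from instances that have no $K$-selection.
\end{proposition}

\begin{proof}
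By the PCP theorem \cite{ALMSS} and parallel repetition \cite{Raz}, for large $m$ it is $\NP$-hard to distinguish satisfiable instances from those in which every labeling satisfies less than a $1/K^2$ fraction of the edges. Choosing labels at random from a $K$-selection satisfies each edge with probability at least $1/K^2$.
\end{proof}

For a finite algebra $\A$, let $\Sigma(\Lambda)$ be the system with a variable $p_u(x)$ for each vertex $u$ and each $x\in A^m$, and with equations stating the following.
\begin{enumerate}
\item Each $p_u$ is a homomorphism with domain $\A^m$.
\item $p_u(c,\dots,c)=c$ for all $c\in A$.
\item $p_v(x)=p_u(x\circ\pi_{uv})$ for every edge and all $x\in A^m$.
\end{enumerate}
For fixed $m$ it can be written in polynomial time. A satisfying labeling $\ell$ gives the solution $p_u(x)=x_{\ell(u)}$ in $\A$.

\section{Background on monoids}

A commutative monoid is \emph{regular} if for every element $b$ there is an element $c$ with $b^2c=b$. We need the following special cases of results of Larrauri, Mottet, and \v{Z}ivn\'y, in which coefficients are encoded by one-element relations.

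\begin{proposition}[{\cite[Theorem 3.1 and Section 6]{LMZ}}]\label{LMZ}
Let $\psi\colon\A\to\B$ be a surjective homomorphism of finitely generated monoids.
\begin{enumerate}
\item If $\B$ is commutative and regular, then $\Sys_\A(\B)$ is in $\PP$.
\item If $\B$ is finite and is not a commutative regular monoid, then $\PEqn(\A,\B)$ is $\NP$-hard.
\end{enumerate}
\end{proposition}

For a subset $U$ of a monoid $\B$, let $C(U)$ be the submonoid of elements that commute with every element of $U$.

\begin{definition}
A \emph{splitting} of a monoid $\B$ is a pair $(U,V)$ of submonoids with $V\subseteq C(U)$ and $B=UV$. For $s,t\in B$ we put
$$Z(s,t)=\{z\in B: zsrt=szrt\text{ for all }r\in B\}.$$
\end{definition}

In a group, $Z(s,t)$ is the centralizer of $s$. The factors $r$ and $t$ compensate for the lack of cancellation in a monoid. The set $Z(s,t)$ is a submonoid, since $z,z'\in Z(s,t)$ gives $zz'srt=zs(z'r)t=szz'rt$.

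\begin{lemma}\label{Split}
Let $(U,V)$ be a splitting of a monoid $\B$ and let $s,t\in B$.
\begin{enumerate}
\item If $V\subseteq Z(s,t)$, then $C(U)\subseteq Z(s,t)$.
\item If $U\not\subseteq Z(s,t)$, then there are $s',t'\in B$ such that $Z(s',t')$ is different from $B$ and contains both $C(U)$ and $Z(s,t)\cap C(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each element $b$ we write $b=b_1b_2$ with $b_1\in U$ and $b_2\in V$.

(1) Let $z\in C(U)$ and $r\in B$. Since $z$ commutes with $s_1$ and $z_2\in Z(s,t)$,
$$zsrt=s_1z_1z_2s_2rt=z_2s(z_1r)t=sz_2z_1rt=szrt.$$

(2) Choose $z_0\in U$ and $r_0\in B$ with $z_0sr_0t\neq sz_0r_0t$. Put $s'=s_1$ and $t'=s_2r_0t$. Then $z_0s't'=z_0sr_0t$ and $s'z_0t'=sz_0r_0t$, so $z_0\notin Z(s',t')$. Since $s'\in U$, we have $C(U)\subseteq Z(s',t')$.

Finally, let $z\in Z(s,t)\cap C(V)$ and $r\in B$. The elements $r_2$ and $s_2$ commute with $z$, $s_1$ and $r_1$. Hence
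\begin{align*}
zs'rt'&=zs_1r_1r_2s_2r_0t=r_2\,zs(r_1r_0)t\\
&=r_2\,sz(r_1r_0)t=s_1zr_1r_2s_2r_0t=s'zrt'.\qedhere
\end{align*}
\end{proof}

\section{Varieties and commutators}

For a surjective homomorphism $p$ and a congruence $\alpha$ of its domain, let $p\alpha$ be the congruence of the image corresponding to $\alpha\vee\ker p$. We write $0$ and $1$ for the least and greatest congruences.

\begin{proposition}[{\cite[Chapters 3 and 4]{FM}}]\label{Comm}
In a congruence modular variety the following hold.
\begin{enumerate}
\item $[\alpha,\beta]=[\beta,\alpha]\leq\alpha\wedge\beta$, and the commutator distributes over joins.
\item $[\alpha|_E,\beta|_E]\leq[\alpha,\beta]|_E$ for every subalgebra $\E$.
\item $p[\alpha,\beta]=[p\alpha,p\beta]$ for every surjective homomorphism $p$.
\item In a finite direct product, $[\prod\alpha_i,\prod\beta_i]=\prod[\alpha_i,\beta_i]$.
\end{enumerate}
\end{proposition}

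The \emph{centralizer} $(0:\beta)$ is the largest $\alpha$ with $[\alpha,\beta]=0$. An algebra is \emph{abelian} if $[1,1]=0$, and \emph{nilpotent} if the chain $1\geq[1,1]\geq[[1,1],1]\geq\cdots$ reaches $0$. A finite algebra in a congruence modular variety is \emph{supernilpotent} if it is a direct product of nilpotent algebras of prime power order. This agrees with the definition by higher commutators \cite{Kearnes,AM}.

When all elements of $\A$ are named, the dichotomy for finite algebras reads as follows.

\begin{proposition}[{\cite[Theorem 9.2]{Jam}}]\label{Finite}
Let $\A$ be a finite algebra in a congruence modular variety and let $\B$ be a finite extension of $\A$. Then $\PEqn(\A,\B)$ is in $\PP$ if $\A$ is abelian and is $\NP$-hard otherwise.
\end{proposition}

The next lemma is a case of the generalized J\'onsson theorem \cite[Theorem 10.1]{FM}. We include the short proof.

\begin{lemma}\label{Jonsson}
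Let $\C$ be a finite algebra generating a congruence modular variety. If $\D\in\V(\C)$ is finite and subdirectly irreducible with monolith $\mu$, then $|D/(0:\mu)|\leq|C|$.
\end{lemma}

\begin{proof}
Let $p$ map a subalgebra of $\C^l$ onto $\D$, and let $\eta_1,\dots,\eta_l$ be the projection kernels of this subalgebra. If $[\mu,p\eta_i]\neq0$ for every $i$, then $[\mu,p\eta_i]=\mu$ for every $i$, and so
$$\mu=p[\cdots[[p^{-1}(\mu),\eta_1],\eta_2],\dots,\eta_l]\leq p(\eta_1\wedge\dots\wedge\eta_l)=0.$$
This is impossible. Thus $p\eta_i\leq(0:\mu)$ for some $i$, and $\D/(0:\mu)$ is a quotient of a subalgebra of $\C$.
\end{proof}

\begin{lemma}\label{Perfect}
Let $\A$ be a finite algebra in a congruence modular variety. If $\A$ is not nilpotent, there are $a\neq b$ in $A$ such that $\beta=\Cg(a,b)$ satisfies $[\beta,1]=\beta$.
\end{lemma}

\begin{proof}
Let $\alpha^\infty$ be the last term of the chain $\alpha\geq[\alpha,1]\geq[[\alpha,1],1]\geq\cdots$. The map $\alpha\mapsto\alpha^\infty$ preserves joins, and $1^\infty\neq0$. Choose $\beta\neq0$ minimal with $[\beta,1]=\beta$. Since $\beta=\beta^\infty$ is a join of principal congruences, one of them, say $\alpha$, has $\alpha^\infty\neq0$. Then $\alpha^\infty\leq\alpha\leq\beta$, and minimality gives $\beta=\alpha$.
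\end{proof}

\section{Tractability results}

We now construct extensions in which a given system is solvable. Let $\C$ be a finite algebra and let $p$ be a prime. We write $\OO_k$ for the $\FF_p$-span of the functions $C^n\to\FF_p$ that depend on at most $k$ coordinates. Note that $\OO_k\OO_l\subseteq\OO_{k+l}$. The indicator function of $c\in C$ is $\delta_c$.

\begin{definition}
The algebra $\C$ is \emph{$p$-bounded} with \emph{degree bound} $D\geq1$ if $h\circ w\in\OO_D$ for every polynomial operation $w$ of $\C$, of any arity, and every $h\colon C\to\FF_p$. An algebra is \emph{bounded} if it is a finite direct product of algebras each of which is $p$-bounded for some prime $p$. We always fix such a decomposition.
\end{definition}

If $D$ is a degree bound, then any $\FF_p$-valued function of $r$ polynomial operations lies in $\OO_{rD}$, as we see by expanding it in products of indicators. Part (1) of the next lemma is known in other forms \cite{Aich,Komp}.

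\begin{lemma}\label{Bounded}\
\begin{enumerate}
\item A nilpotent algebra of $p$-power order in a congruence modular variety is $p$-bounded. Hence finite supernilpotent algebras are bounded.
\item Finite powers, subalgebras and quotients of $p$-bounded algebras are $p$-bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use induction on $|C|>1$. By \cite[Proposition 7.1]{FM}, we may write $C=L\times Q$, where $L$ is a nontrivial abelian group and $\mathbf Q$ is a quotient of $\C$, so that each basic operation has the form
$$f\bigl((l_1,q_1),\dots,(l_r,q_r)\bigr)=\Bigl(\sum_i\alpha_{f,i}(l_i)+T_f(q_1,\dots,q_r),\ f^{\mathbf Q}(q_1,\dots,q_r)\Bigr)$$
with endomorphisms $\alpha_{f,i}$ of $L$. The subgroup $\{l:pl=0\}$ is nontrivial and invariant under all endomorphisms. After choosing coset representatives, we get a decomposition of the same form with this subgroup in place of $L$. So we may assume $L=\FF_p^d$ with $d\geq1$. By induction $\mathbf Q$ has a degree bound $D$. Let $r\geq1$ bound the arities of the basic operations.

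The $Q$-component of a polynomial operation $w$ is a polynomial operation of $\mathbf Q$. Its $L$-component is a sum of endomorphic images of constants, of $L$-components of variables, and of functions $T_f(w_1,w_2,\dots)$ with polynomial operations $w_i$ of $\mathbf Q$. So each of its $d$ coordinates lies in $\OO_{rD}$. The indicator of a point of $L$ is a polynomial of degree $d(p-1)$ in the coordinates. Therefore $d(p-1)rD+D$ is a degree bound for $\C$.

(2) A polynomial operation of $\C^l$ acts coordinatewise by polynomial operations of $\C$, so the degree bound is multiplied by $l$. For a subalgebra, restrict. For a quotient, lift the polynomial operation and evaluate it on fixed representatives of the classes.
\end{proof}

Our algorithm is a search for a Nullstellensatz refutation of bounded degree \cite{BIKPP}.

\begin{definition}
Let $\C$ be $p$-bounded and let $X$ be a system over $\C$ in $n$ variables. For $e\in X$, let $\chi_e\colon C^n\to\FF_p$ be the indicator of the assignments that violate $e$. Put
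$$J_k(X)=\mathrm{span}\{u\chi_e: u\in\OO_k,\ e\in X\}.$$
We say that $X$ is \emph{$k$-refuted} over $\C$ if $1\in J_k(X)$. A system over a bounded algebra is \emph{$k$-refuted} if its image over some direct factor is $k$-refuted.
\end{definition}

\begin{lemma}\label{Test}
Let $\C$ be bounded and let $k$ be fixed. A $k$-refuted system has no solution in $\C$. Whether a system is $k$-refuted can be decided in polynomial time.
\end{lemma}

\begin{proof}
We may assume that $\C$ is $p$-bounded with degree bound $D$. Every member of $J_k(X)$ vanishes at a solution, which gives the first claim.

Fix $o\in C$. The space $\OO_l$ is spanned by the polynomially many products $\prod_{i\in S}\delta_{c_i}(x_i)$ with $|S|\leq l$ and all $c_i\neq o$. Consider a nontrivial linear combination of these products, and choose a product occurring in it with $S$ minimal. The combination is nonzero at the tuple that equals $c_i$ for $i\in S$ and $o$ elsewhere. So members of $\OO_l$ are determined by their values at tuples with at most $l$ entries different from $o$. Since $J_k(X)\subseteq\OO_{k+2D}$, the condition $1\in J_k(X)$ is a linear system of polynomial size. Its entries are found by evaluating the equations of $X$.
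\end{proof}

The following lemma is the main tool for parts (2) and (3) of Theorem \ref{MainCM}.

\begin{lemma}\label{Extension}
Let $\C$ be bounded, and let $\Y$ be a finite set of systems over $\C$, none of which has a solution in $\C$. Then there is a $k$ with the following property. Every system $X$ over $\C$ that is not $k$-refuted has a solution in a bounded extension $\C'\in\V(\C)$ of $\C$ in which no member of $\Y$ has a solution.
\end{lemma}

\begin{proof}
A system is solvable in a direct product if and only if it is solvable in every factor. We may therefore extend each factor separately, using the members of $\Y$ that are unsolvable in that factor, and take the largest $k$. So assume that $\C$ is $p$-bounded with degree bound $D$, and that $|C|>1$. Add to $\Y$ the system $\{a=b\}$ for all distinct $a,b\in C$, and put $k=2D\max_{Y\in\Y}|Y|$.

Let $X$ have $n$ variables and not be $k$-refuted. Let $\G\leq\C^{C^n}$ be the algebra of $n$-ary polynomial operations of $\C$. Let $\theta$ be the congruence of $\G$ generated by the pairs $(s,t)$ for the equations $s=t$ of $X$. Put $\C'=\G/\theta$, and interpret coefficients by constant operations. Then $\C'\in\V(\C)$ is $p$-bounded by Lemma \ref{Bounded}, and the classes of the projections solve $X$.

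We claim that
\begin{equation}\label{InIdeal}
h\circ w-h\circ w'\in J_D(X)\quad\text{for all }(w,w')\in\theta\text{ and all }h\colon C\to\FF_p.
\end{equation}
As an equivalence relation, $\theta$ is generated by the pairs $(P(s),P(t))$, where $P$ is a unary polynomial operation of $\G$ and $s=t$ is an equation $e\in X$. For such a pair, $u=h\circ P(s)-h\circ P(t)$ lies in $\OO_D$ and vanishes wherever $e$ holds. Hence $u=u\chi_e\in J_D(X)$. Summing along a chain of such pairs proves \eqref{InIdeal}.

Suppose that some $Y\in\Y$ has a solution in $\C'$, and lift it to a tuple $\bar w$ in $\G$. Substituting $\bar w$ into the $j$-th equation of $Y$ gives a pair $(w_j,w_j')\in\theta$. The indicator of the set $\{x\in C^n:w_j(x)\neq w'_j(x)\}$ is
$$\varphi_j=\sum_{c\in C}(\delta_c\circ w_j)\,(\delta_c\circ w_j-\delta_c\circ w_j').$$
It lies in $\OO_{2D}$, and by \eqref{InIdeal} it also lies in $J_{2D}(X)$. For each $x\in C^n$, the tuple $\bar w(x)$ is not a solution of $Y$ in $\C$, so some $\varphi_j(x)$ equals $1$. Therefore
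$$1=\sum_{j\leq|Y|}\varphi_j\prod_{i<j}(1-\varphi_i)\in J_{2D|Y|}(X)\subseteq J_k(X),$$
a contradiction. So no member of $\Y$ is solvable in $\C'$. In particular, distinct elements of $C$ remain distinct, and $\C'$ is an extension of $\C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainCM}(2)]
The algebra $\A$ is bounded by Lemma \ref{Bounded}. Let $k$ be given by Lemma \ref{Extension} for $\A$ and $\Y=\emptyset$.

Suppose that $X_1$ and $X_2$ have disjoint sets of variables and are not $k$-refuted. Over each direct factor of $\A$, choose linear functionals $L_i$ on the space of all functions of the variables of $X_i$ with $L_i(1)=1$ and $L_i(J_k(X_i))=0$. The space $\OO_k$ on all the variables is spanned by products $u_1u_2$, where $u_i\in\OO_k$ involves only the variables of $X_i$. So $L_1\otimes L_2$ sends $1$ to $1$ and vanishes on $J_k(X_1\cup X_2)$. Thus $X_1\cup X_2$ is not $k$-refuted.

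Let $\B$ be the algebra presented in $\V(\A)$ by the operation tables of $\A$ together with all systems that are not $k$-refuted, taken on pairwise disjoint sets of variables. It is countable. If two elements of $A$ were identified in $\B$, this would follow from finitely many of these systems. But their union is not $k$-refuted, so it is solvable in an extension of $\A$ in $\V(\A)$. Hence $\B$ is an extension of $\A$.

The algorithm accepts a system if and only if it is not $k$-refuted. By Lemma \ref{Test}, it runs in polynomial time and accepts every system solvable in $\A$. Every system it accepts is solvable in $\B$.
\end{proof}

\section{Hardness results}

Let $\A$ be a monoid generated by $g_1,\dots,g_m$, and let $\Gamma$ be a simple graph on $[n]$ with $n\geq2$. For distinct $u,v\in[n]$, call $(c,d)\in[3]^2$ \emph{allowed} for $(u,v)$ unless $c=d$ and $uv$ is an edge.

We define a system $\Sigma(\Gamma)$. For $j\in[m]$, it has a variable $x^j_{u,c}$ for each vertex $u$ and color $c\in[3]$. It also has a variable $y^j_{u,v,c,d}$ for each $u\neq v$ and each allowed pair $(c,d)$, where $y^j_{u,v,c,d}$ and $y^j_{v,u,d,c}$ are the same variable. The equations are
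\begin{align}
g_j&=x^j_{u,1}\,x^j_{u,2}\,x^j_{u,3},\label{E1}\\
x^j_{u,c}&=\prod_{d\,:\,(c,d)\text{ allowed}}y^j_{u,v,c,d},\label{E2}\\
y^i_{u,v,c,d}\;y^j_{u,v,c',d'}&=y^j_{u,v,c',d'}\;y^i_{u,v,c,d}\qquad\text{for }(c,d)\neq(c',d'),\label{E3}
\end{align}
for all $i,j\in[m]$ and all ordered pairs of distinct vertices $u,v$. By \eqref{E3}, the order of the factors in \eqref{E2} does not matter.

\begin{proposition}\label{Noncomm}
Let $\psi\colon\A\to\B$ be surjective, with $\B$ noncommutative. If $\Gamma$ is $3$-colorable, then $\Sigma(\Gamma)$ has a solution in $\A$. If $\Sigma(\Gamma)$ has a solution in $\B$, then $\Gamma$ is $3$-colorable.
\end{proposition}

\begin{proof}
Given a proper coloring, give a variable with superscript $j$ the value $g_j$ if its colors agree with the coloring, and the value $1$ otherwise. This solves $\Sigma(\Gamma)$ in $\A$.

Conversely, fix a solution in $\B$ and identify variables with their values. Let $U_{u,c}$ be the submonoid generated by $x^1_{u,c},\dots,x^m_{u,c}$. Let $V_{u,c}$ be the submonoid generated by the two $U_{u,c'}$ with $c'\neq c$. By \eqref{E2} and \eqref{E3},
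\begin{equation}\label{Commutes}
y^j_{u,v,c,d}\in C(U_{u,c'})\text{ for }c'\neq c,\qquad y^j_{u,v,c,d}\in C(U_{v,d'})\text{ for }d'\neq d.
\end{equation}
So $U_{u,1}$, $U_{u,2}$ and $U_{u,3}$ commute with one another. Their product is then a submonoid, and by \eqref{E1} it contains the generators $\psi(g_j)$ of $\B$. Thus $(U_{u,c},V_{u,c})$ is a splitting of $\B$.

We show by induction on $k\leq n$ that there are colors $\kappa(1),\dots,\kappa(k)$ and elements $s,t\in B$ such that
\begin{equation}\label{Invariant}
Z(s,t)\neq B\qquad\text{and}\qquad C(U_{u,\kappa(u)})\subseteq Z(s,t)\text{ for all }u\leq k.
\end{equation}
For $k=0$, take any noncentral $s$ and $t=1$.

Assume \eqref{Invariant} for some $k<n$ and put $v=k+1$. Since $Z(s,t)$ is a proper submonoid, there is a color $c$ with $U_{v,c}\not\subseteq Z(s,t)$. Set $\kappa(v)=c$. Let $s',t'$ be given by Lemma \ref{Split}(2) for the splitting $(U_{v,c},V_{v,c})$. Then $Z(s',t')\neq B$ and $C(U_{v,c})\subseteq Z(s',t')$.

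It remains to treat a vertex $u\leq k$. Let $d\neq\kappa(u)$ and consider a variable $y=y^j_{u,v,d,e}$. By \eqref{Commutes} and \eqref{Invariant}, we have $y\in Z(s,t)$. If $e\neq c$, then $y\in C(U_{v,c})$. If $e=c$, then $y\in Z(s,t)\cap C(V_{v,c})$. In both cases $y\in Z(s',t')$. By \eqref{E2}, it follows that $x^j_{u,d}\in Z(s',t')$. Hence $V_{u,\kappa(u)}\subseteq Z(s',t')$, and Lemma \ref{Split}(1) gives $C(U_{u,\kappa(u)})\subseteq Z(s',t')$. This completes the induction.

Now take $k=n$, and suppose that $\kappa(u)=\kappa(v)=c$ for an edge $uv$. Every pair allowed for $(u,v)$ has an entry different from $c$. So by \eqref{Commutes} and \eqref{Invariant}, every variable $y^j_{u,v,d,e}$ lies in $Z(s,t)$. By \eqref{E1} and \eqref{E2}, so does every $\psi(g_j)$. This contradicts $Z(s,t)\neq B$. Hence $\kappa$ is a proper coloring.
\end{proof}

For rings we use the same argument with annihilators. Let $\Ann(S)$ be the set of all $z$ with $zs=sz=0$ for every $s\in S$. This is a subring, by associativity or by the Jacobi identity.

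\begin{proposition}\label{Rings}
Let $\psi\colon\A\to\B$ be a surjective homomorphism of finitely generated rings. If the multiplication of $\B$ is not zero, then $\PEqn(\A,\B)$ is $\NP$-hard.
\end{proposition}

\begin{proof}
Replace the products in \eqref{E1} and \eqref{E2} by sums, and replace \eqref{E3} by the equations stating that both of its sides are $0$. A proper coloring gives a solution in $\A$ with values $g_j$ and $0$.

Given a solution in $\B$, define $U_{u,c}$ and $V_{u,c}$ as before, now as subrings. Then \eqref{Commutes} holds with $\Ann$ in place of $C$. Hence $U_{u,1}$, $U_{u,2}$ and $U_{u,3}$ annihilate one another, and their sum is $B$. We find colors and an element $s$ such that
$$\Ann(s)\neq B\qquad\text{and}\qquad\Ann(U_{u,\kappa(u)})\subseteq\Ann(s)\text{ for all }u\leq k.$$
For $k=0$, choose any $s\notin\Ann(B)$. For the next vertex $v=k+1$, write $s=s_1+s_2+s_3$ with $s_c\in U_{v,c}$, and choose $\kappa(v)=c$ with $\Ann(s_c)\neq B$. Clearly $\Ann(U_{v,c})\subseteq\Ann(s_c)$.

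Let $u\leq k$ and $d\neq\kappa(u)$. The element $y^j_{u,v,d,e}$ annihilates $s$. It annihilates $s_c$ if $e\neq c$, and it annihilates $s-s_c$ if $e=c$. So it annihilates $s_c$ in both cases, and therefore $V_{u,\kappa(u)}\subseteq\Ann(s_c)$. Write $s_c=a+b$ with $a\in U_{u,\kappa(u)}$ and $b\in V_{u,\kappa(u)}$. Then $b=s_c-a$ is annihilated by both of these subrings, hence by $B$. So $\Ann(U_{u,\kappa(u)})\subseteq\Ann(s_c)$, and we may replace $s$ by $s_c$.

For $k=n$, a monochromatic edge would put every $\psi(g_j)$ in $\Ann(s)$, as in the previous proof. So $\kappa$ is a proper coloring.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainMonoid}]
In the tractable cases we solve the system in $\B$. For monoids this is Proposition \ref{LMZ}(1). For a ring with zero multiplication, the system is linear over a finitely generated abelian group, and so reduces to a linear system over the integers \cite{KB}.

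Propositions \ref{Noncomm} and \ref{Rings} give hardness in all other cases, except when $\B$ is a commutative monoid with an element $b\notin b^2B$. In that case, the Rees quotient of $\B$ by the ideal $b^2B$ satisfies $b\neq0$ and $b^2=0$. Finitely generated commutative monoids are residually finite \cite{Malcev}. So $\B$ has a finite quotient $\mathbf N$ in which $b\neq0$ and $b^2=0$, and $\mathbf N$ is not regular. By Proposition \ref{LMZ}(2), $\PEqn(\A,\mathbf N)$ is $\NP$-hard. A system with no solution in $\mathbf N$ has none in $\B$, so $\PEqn(\A,\B)$ is $\NP$-hard as well.
\end{proof}

\section{Congruence Modular Varieties}\label{SecCM}

As in \cite{Jam}, we select coordinates of homomorphisms by means of the commutator. Here the size of the selection must not depend on the size of $\B$. We achieve this by passing to a subdirectly irreducible quotient and counting centralizers.

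Throughout this section, $\C$ is a finite algebra generating a congruence modular variety, and $\A\in\V(\C)$ is finite and not nilpotent. We fix $a,b$ and $\beta=\Cg(a,b)$ as in Lemma \ref{Perfect}. For a congruence $\alpha$ of $\A$ and $i\in[m]$, let $\alpha_i$ be the congruence of $\A^m$ that is $\alpha$ in coordinate $i$ and equality in all other coordinates. For a homomorphism $p$ with domain $\A^m$, put
$$I(p)=\{i\in[m]:\beta_i\not\leq\ker p\}.$$

\begin{lemma}\label{Selection}
Let $\D\in\V(\C)$ be finite and subdirectly irreducible with monolith $\mu$. Let $p\colon\A^m\to\D$ be a homomorphism such that $p(a,\dots,a)$ and $p(b,\dots,b)$ are distinct and $\mu$-related. Then
$$1\leq|I(p)|\leq|C|^{|C|}.$$
\end{lemma}

\begin{proof}
The tuples $(a,\dots,a)$ and $(b,\dots,b)$ are related by $\beta_1\vee\dots\vee\beta_m$, so $I(p)\neq\emptyset$.

Let $\sigma$ be the congruence of $\A^m$ generated by this pair of tuples, and let $\eta_i$ be the kernel of the $i$-th projection. Then $\sigma\vee\eta_i$ is the inverse image of $\beta$ under that projection, so it contains $\beta_i$. Also $[\eta_i,1_i]\leq\eta_i\wedge1_i=0$. By Proposition \ref{Comm} and the choice of $\beta$,
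$$\beta_i=[\beta_i,1_i]\leq[\sigma\vee\eta_i,1_i]=[\sigma,1_i]\leq\sigma.$$
Let $\E=p(\A^m)$. Since $\sigma\leq p^{-1}(\mu)$, we obtain $p\beta_i\leq\mu|_E$ for every $i$.

Put $\nu=(0:\mu)$. For $i\in I(p)$, let $\nu_i=(0:p\beta_i)$, computed in $\E$. By Proposition \ref{Comm}(2), we have $\nu|_E\leq\nu_i$. By Proposition \ref{Comm}(3) and (4),
$$[p1_i,p\beta_i]=p\beta_i\neq0\qquad\text{and}\qquad[p1_j,p\beta_i]=0\text{ for }j\neq i.$$
So $p1_j\leq\nu_i$ holds exactly when $j\neq i$. The congruences $\nu_i$ are therefore distinct, and they induce distinct equivalence relations on $E/\nu|_E$. By Lemma \ref{Jonsson}, this set has at most $|C|$ elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainCM}(1)]
Let $\B\in\V(\C)$ be an extension of $\A$. Apply Proposition \ref{LabelCover} with $K=|C|^{|C|}$, and map an instance $\Lambda$ to $\Sigma(\Lambda)$. We must show that $\Lambda$ has a $K$-selection whenever $\Sigma(\Lambda)$ has a solution in $\B$.

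The values of a solution, together with $A$, generate a finite subalgebra of $\B$, because $\V(\C)$ is locally finite. Factor this subalgebra by a congruence that is maximal among those separating $a$ from $b$. The quotient $\D$ is subdirectly irreducible, and its monolith contains the image of $(a,b)$. The solution induces homomorphisms $p_u\colon\A^m\to\D$ to which Lemma \ref{Selection} applies. Thus $1\leq|I(p_u)|\leq K$ for every vertex $u$.

Consider an edge $uv$ with map $\pi$, and let $j\in I(p_v)$. Choose $(x,y)\in\beta_j$ with $p_v(x)\neq p_v(y)$. Then $p_u(x\circ\pi)\neq p_u(y\circ\pi)$, while $x\circ\pi$ and $y\circ\pi$ are related by the join of the $\beta_i$ with $\pi(i)=j$. So one such $i$ lies in $I(p_u)$. Hence $I(p_v)\subseteq\pi(I(p_u))$, and $u\mapsto I(p_u)$ is a $K$-selection.
\end{proof}

\section{Intermediate problems}

For a supernilpotent nonabelian algebra, Proposition \ref{Finite} gives hardness at every finite stage, while Lemma \ref{Extension} lets us defeat any given reduction by passing to a larger finite algebra. We alternate between the two.

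\begin{proof}[Proof of Theorem \ref{MainCM}(3)]
Let $M_1,M_2,\dots$ list the clocked polynomial time decision algorithms. Let $R_1,R_2,\dots$ list the clocked polynomial time maps from Boolean formulas to systems over $\A$, where a malformed output is read as a fixed system.

We construct bounded algebras $\A=\B_0\leq\B_1\leq\cdots$ in $\V(\A)$ and finite sets $\emptyset=\Y_0\subseteq\Y_1\subseteq\cdots$ of systems over $\A$. At every stage $t$, no member of $\Y_t$ will have a solution in $\B_t$. We take $\B_{t+1}=\B_t$ and $\Y_{t+1}=\Y_t$ except as stated below.

\emph{Stage $t=2j-2$.} By Proposition \ref{Finite}, $\PEqn(\A,\B_t)$ is $\NP$-hard. Since $\PP\neq\NP$, the algorithm $M_j$ does not solve it. Either $M_j$ rejects a system that is solvable in $\A$, and we do nothing, or it accepts a system that is unsolvable in $\B_t$, and we add this system to $\Y_{t+1}$.

\emph{Stage $t=2j-1$.} Let $k$ be given by Lemma \ref{Extension} for $\B_t$ and $\Y_t$. By Lemma \ref{Test}, we can decide in polynomial time whether $R_j(\phi)$ is $k$-refuted over $\B_t$. Since $\PP\neq\NP$, this test does not decide unsatisfiability of $\phi$. So one of the following holds for some formula $\phi$.
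\begin{enumerate}
\item[(a)] $\phi$ is satisfiable and $R_j(\phi)$ is $k$-refuted. Then $R_j(\phi)$ has no solution in $\B_t$, and we add it to $\Y_{t+1}$.
\item[(b)] $\phi$ is unsatisfiable and $R_j(\phi)$ is not $k$-refuted. Then we let $\B_{t+1}$ be an extension, given by Lemma \ref{Extension}, in which $R_j(\phi)$ is solvable and no member of $\Y_t$ is.
\end{enumerate}

Let $\B$ be the union of the $\B_t$. It is countable and lies in $\V(\A)$. A solution of a finite system in $\B$ lies in some $\B_t$, so no member of any $\Y_t$ is solvable in $\B$.

By the even stages, no $M_j$ solves $\PEqn(\A,\B)$, and hence no $M_j$ solves $\Sys_\A(\B)$. By the odd stages, each $R_j$ maps a satisfiable formula to a system unsolvable in $\B$, or maps an unsatisfiable formula to a system solvable in $\B$. So $R_j$ is not a reduction from satisfiability to either problem.
\end{proof}

To prove Theorem \ref{MainFP}, we need Higman's embedding theorem with control over finite subgroups. We follow the usual proof \cite[Chapter IV]{LS}. We also use the fact that every recursively presented torsion-free group embeds in a finitely presented torsion-free group \cite[Theorem 2.2]{Chiodo}.

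\begin{lemma}\label{Higman}
Let $\B$ be a group with a recursive presentation on countably many generators. Then $\B$ embeds in a finitely presented group $\HH$ so that every finite subgroup of $\HH$ that meets $\B$ nontrivially is contained in $\B$.
\end{lemma}

\begin{proof}
Consider a free product, or an HNN extension with torsion-free associated subgroups. A finite subgroup fixes a vertex of the Bass--Serre tree \cite{Serre}, and a nontrivial finite subgroup fixes only one, since edge stabilizers are torsion-free. Therefore:
\begin{equation}\label{Tree}
\text{a finite subgroup that meets a vertex group nontrivially lies in that vertex group.}
\end{equation}

Let $b_1,b_2,\dots$ be the generators of $\B$, and put $b_0=1$. Let $\G$ be the HNN extension of the free product $\B*F(x,y)$ with stable letter $\tau$ and relations
$$\tau^{-1}(y^{-i}xy^i)\tau=b_i\,x^{-i}yx^i\qquad(i\geq0).$$
The associated subgroups are free. The group $\G$ is generated by $x$ and $\tau$ and is recursively presented.

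Write $\G=F/N$ with $F$ free of rank two. Let $L=F*_NF'$ be the amalgam of two copies of $F$ along $N$. It is finitely generated, recursively presented and torsion-free, so it embeds in a finitely presented torsion-free group $K$. Let $\rho\colon L\to\G$ be the quotient map on $F$ and the trivial map on $F'$. Define $\HH$ to be the HNN extension of $K\times\G$ with stable letter $\omega$ and relations
$$\omega^{-1}(l,1)\omega=(l,\rho(l))\qquad(l\in L).$$
Only the finitely many generators $l$ of $L$ are needed here. The relators of $\G$ are redundant: a word $r\in N$ equals its copy $r'\in F'$ in $K$, and conjugating this equality by $\omega$ shows that $r$ is trivial in the generators of $\G$. So $\HH$ is finitely presented.

Let $Q\leq\HH$ be finite and meet $\B$ nontrivially. By \eqref{Tree}, $Q\leq K\times\G$. Since $K$ is torsion-free, $Q\leq\G$. Two more applications of \eqref{Tree} give $Q\leq\B*F(x,y)$ and then $Q\leq\B$.
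\end{proof}

\begin{proof}[Proof of Theorem \ref{MainFP}]
The group $\A$ is supernilpotent, and we claim that the construction of $\B$ above can be carried out effectively. At an even stage, search for a system on which $M_j$ fails to solve $\PEqn(\A,\B_t)$. At an odd stage, search for one of two things. The first is a satisfiable $\phi$ with $R_j(\phi)$ unsolvable in $\B_t$. The second is an unsatisfiable $\phi$ together with a finite extension of $\B_t$ in $\V(\A)$ that solves $R_j(\phi)$ and no member of $\Y_t$. All of these conditions on finite objects are decidable. Every finite group in $\V(\A)$ is nilpotent and hence bounded, so each search ends by the proof of Theorem \ref{MainCM}(3). The multiplication tables of the $\B_t$ then form a recursive presentation of $\B$. Let $\HH$ be given by Lemma \ref{Higman}.

A system unsolvable in $\HH$ is unsolvable in $\B$. So if $\PEqn(\A,\HH)$ were $\NP$-hard, then $\PEqn(\A,\B)$ would be $\NP$-hard, which it is not.

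It remains to reduce $\PEqn(\A,\B)$ to $\PEqn(\A,\HH)$. Let $\A$ have exponent $e$ and nilpotency class $c$. Given a system $X$, form $X^+$ by adding $x^e=1$ for every variable $x$, and adding $[z_1,\dots,z_{c+1}]=1$ for all choices of $z_i$ among the variables and the elements of $A$. This takes polynomial time, and every solution of $X$ in $\A$ solves $X^+$.

Suppose that $X^+$ has a solution in $\HH$. Its values and the elements of $A$ generate a nilpotent group. This group is generated by finitely many elements of finite order, so it is finite. It contains $\A$, so it lies in $\B$ by Lemma \ref{Higman}. Thus $X$ is solvable in $\B$. The map $X\mapsto X^+$ is therefore a reduction, and $\PEqn(\A,\HH)$ is not in $\PP$.
\end{proof}

\end{document}
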